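\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\vf}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\oB}{\overline B}
\newcommand{\lip}{\operatorname{Lip}}

\begin{document}

\title{WDC sets and DC retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact WDC set in $\R^d$ is the image of a DC retraction of its neighbourhood (DC stands for ``difference of convex''). For $d\le3$ this property characterizes WDC sets, and for every $d\ge4$ it does not. In all dimensions, a compact set admits such a retraction if and only if its distance function is comparable with a DC function and the set admits a continuous neighbourhood retraction with linearly bounded displacement. We also obtain a DC version of the deformation lemma for auras, which answers a question of Pokorn\'y, Rataj and Zaj\'\i\v cek. As a consequence of the characterization, compact WDC sets in $\R^3$ form an $F_\sigma$ subset of the space of compact sets.
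\end{abstract}

\maketitle

\section{Introduction}
A set in $\R^d$ is \emph{WDC} if it is the zero set of a \emph{DC aura}. This is a nonnegative difference of convex functions whose Clarke subgradients near the set, but outside it, stay away from zero. The class was introduced by Pokorn\'y and Rataj \cite{PR}, building on Fu's theory of auras \cite{Fu}. It contains all sets with positive reach, and its members carry curvature measures which satisfy the Gauss--Bonnet and kinematic formulas \cite{PR,FPR}. Recently, Cohen-Steiner and Commaret \cite{CC} approximated compact WDC sets by smooth domains whose normal cycles have bounded mass.

Federer \cite{Fe59} defined positive reach by means of a retraction, the nearest point mapping. WDC sets, by contrast, are given by an auxiliary function, and it is hard to recognize them. Pokorn\'y, Rataj and Zaj\'\i\v cek \cite{PRZ} pointed out that a geometric description was missing. They found one in the plane and left the case $d\geq3$ open. Later descriptions concern sets with positive reach, either at points where the tangent cone has the dimension of the set \cite{Ly}, or when the set is two-dimensional \cite{RZ}.

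We show that WDC sets, too, are governed by retractions. Call a compact set $M\subset\R^d$ a \emph{DC neighbourhood retract} if some locally DC mapping of an open set $U\supset M$ into $M$ fixes all points of $M$. The main result is the following.

\medskip
\emph{Every compact WDC set in $\R^d$ is a DC neighbourhood retract. The converse implication holds if and only if $d\le3$.}
\medskip

\paragraph{\em Retractions onto WDC sets}
A continuous deformation retraction onto a compact WDC set is constructed in \cite[Lemma~3.1]{PRZ}, and \cite[Question~8.1]{PRZ} asks for a Lipschitz one. For auras which are merely Lipschitz this is impossible \cite[Example~3.5]{PRZ}. We construct a deformation retraction which is even DC, and along which the aura decreases linearly (Theorem~\ref{deform}). In particular, compact WDC sets are Lipschitz neighbourhood retracts, so the homology theory of integral currents \cite[\S4.4]{Fe69} applies to them. We also deduce that any two points in a component of the boundary are joined in the boundary by a curve with finite turn (Corollary~\ref{curves}), as asked in \cite[Question~8.4]{PRZ}.

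\paragraph{\em DC neighbourhood retracts}
The underlying fact does not involve subgradients. If the distance from $M$ is comparable with a DC function, then any continuous retraction onto $M$ with linearly bounded displacement can be replaced by a DC one. These two conditions characterize DC neighbourhood retracts in every dimension (Theorem~\ref{retracts}).

\paragraph{\em WDC sets in $\R^3$}
For $d\le3$ we construct a DC aura from a DC retraction (Theorem~\ref{three}). It follows that in these dimensions the WDC property is invariant under DC homeomorphisms, and that compact WDC sets form an $F_\sigma$ family (Corollary~\ref{borel}). Pokorn\'y and Zaj\'\i\v cek \cite{PZ}, motivated by point processes of WDC sets, proved that this family is $F_{\sigma\delta\sigma}$ for $d=2$ and analytic for all $d$. For $d\ge4$, a knot gives a DC neighbourhood retract which is not WDC (Example~\ref{knot}).

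\medskip
Iterating a DC mapping which halves the aura gives a retraction, but no control of its regularity. We reach the set in \emph{finitely many} steps instead. The main tool is an induction over the convex sets $K$ which contain the local subgradients of a convex control function (Section~\ref{Sind}). At a given point and scale, either these subgradients lie in a smaller set, or the control function is close to the cone determined by $K$. We use this alternative twice. In Section~\ref{Sappr} it yields a zero of a function which depends continuously on the function, and hence a DC mapping halving the aura. In Section~\ref{Sexact} it turns this mapping into a retraction.

The induction is in the spirit of dimension reduction and of quantitative stratification \cite{CN}. Locating the vertex of a cone by differences of partial minima goes back to Zaj\'\i\v cek's work on singularities of convex functions \cite{Za}. The construction of auras in Section~\ref{Sthree} uses hyperbolic geodesics in planar domains, with crosscut arguments familiar from the theory of John domains \cite{NV,Po}.

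\section{Preliminaries}
\subsection{Basic definitions}
We write $B(x,r)$ and $\oB(x,r)$ for open and closed balls, $d_A$ for the distance from $A$, and $\pi_W$ for the orthogonal projection onto a subspace $W$. Further, $t_+=\max(t,0)$ and $h_K(w)=\max_{\xi\in K}\xi\cdot w$. The symbol $\partial f(x)$ denotes the Clarke subdifferential \cite{Cl}. Compact sets are assumed nonempty. A constant $C$ without an index may change from line to line.

A mapping is DC if its components are differences of convex functions. Locally DC mappings are stable under sums, products and compositions, and a locally DC mapping on $\R^m$ is DC \cite{Ha}. A DC function $f:\R^d\to[0,\infty)$ is a \emph{DC aura} for $M=\{f=0\}$ if there are no sequences $x_n\to p\in M$ and $\xi_n\in\partial f(x_n)$ with $f(x_n)>0$ and $\xi_n\to0$. A set is \emph{locally WDC} if near each of its points it agrees with a WDC set; the latter can be taken compact \cite[Proposition~2.16]{PRZ}.

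Every compact WDC set has a proper Lipschitz DC aura $f$ \cite[Remark~2.12]{PRZ}. For such $f$, the proof of \cite[Lemma~3.1]{PRZ} provides $\ep\in(0,1)$ and a smooth vector field $Y$ on $\{0<f<\ep\}$ such that $|Y|\le2$ and $Y(x)\cdot\xi\ge\ep$ for $\xi\in\partial f(x)$. Each maximal trajectory of $Y$ meets each level $\{f=c\}$, $0<c<\ep$, exactly once. Let $\theta(c,x)$ be this point on the trajectory through $x$. Then $\theta$ is continuous and
\begin{equation}\label{flow}
f(\theta(c,x))=c,\qquad |\theta(c,x)-x|\le\tfrac2\ep\,|f(x)-c|.
\end{equation}

\subsection{DC functions and mappings}
Let $\cD$ be the class of all mappings between Euclidean spaces whose components are differences of \emph{Lipschitz} convex functions.

\begin{lemma}\label{calc}
\begin{enumerate}[label={\rm(\roman*)}]
\item $\cD$ contains all affine mappings and is stable under linear combinations, compositions, maxima and minima.
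\item A positively $1$-homogeneous mapping which is $C^2$ off the origin belongs to $\cD$.
\item A DC function which is constant off a compact set belongs to $\cD$. Hence a locally DC mapping agrees, near a given compact subset of its domain, with a mapping from $\cD$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $g$ is convex and $L$-Lipschitz and $\Phi=(a_i-b_i)_i$ with $a_i,b_i$ convex, then $g\circ\Phi+L\sum(a_i+b_i)$ is a supremum of convex functions. This gives stability under compositions, and the rest follows.

(ii) Each component becomes convex after adding a large multiple of $|x|$.

(iii) Write $g=a-b$ with $a,b$ convex. Let $\tilde b$ be a Lipschitz convex function which agrees with $b$ on a large ball. Then $g+\tilde b$ is locally convex and Lipschitz. For the second assertion use a smooth cut-off function.
\end{proof}

\begin{lemma}\label{radial}
Let $g$ be DC near $p$. As $x\to p$, we have
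$$\xi\cdot(x-p)=g(x)-g(p)+o(|x-p|)\quad\text{uniformly in }\xi\in\partial g(x),$$
and the derivative of $t\mapsto g(p+t(x-p))$ has total variation $o(|x-p|)$ on $(0,1)$.
\end{lemma}
\begin{proof}
We may suppose that $g$ is convex. Put $w=x-p$. The numbers $\xi\cdot w$ and $g(x)-g(p)$, and the values of the derivative in question, lie between $g'(p;w)$ and $g(p+2w)-g(p+w)$. These two bounds differ by $o(|w|)$.
\end{proof}

\subsection{Pairs and shapes}
A \emph{pair} $u=(f,\vf)$ consists of a function $f:\R^d\to[0,\infty)$ and a $1$-Lipschitz function $\vf$ such that $\vf+f$ and $\vf-f$ are convex. Thus $\vf$ is convex and, for $t\in[0,1]$,
\begin{equation}\label{control}
|f(v+tw)-tf(v+w)-(1-t)f(v)|\le t\vf(v+w)+(1-t)\vf(v)-\vf(v+tw).
\end{equation}
Along a line, the slope of $f$ varies at most as much as that of $\vf$. Since $f\ge0$, it follows that $f$ is $2$-Lipschitz and is constant on every line on which $\vf$ is affine.

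A \emph{shape} is a pair with $f(0)=1$ and $\vf(0)=0$. With locally uniform convergence, shapes form a compact metrizable space $\cS$. If $s=f(x)>0$, the \emph{shape of $u$ at $x$} is
$$u^x=\Bigl(\frac{f(x+s\,\cdot)}s,\ \frac{\vf(x+s\,\cdot)-\vf(x)}s\Bigr).$$
A function on $\cS$ is \emph{elementary} if it is a polynomial in finitely many of the values $f(z)$, $\vf(z)$. By the Stone--Weierstrass theorem, elementary functions are dense in $C(\cS)$.

Let $F\in\cD$ be a nonnegative function on $\R^k\times\R^d$, $k\ge0$. After multiplying $F$ by a positive constant, there is a $1$-Lipschitz $\vf$ on $\R^k\times\R^d$ with $\vf\pm F$ convex. We always make this normalization and put $u_p=(F(p,\cdot),\vf(p,\cdot))$.

\begin{lemma}\label{elem}
If $\Theta$ is elementary, then the function $(p,x)\mapsto F(p,x)\Theta(u_p^x)$, defined as $0$ where $F=0$, belongs to $\cD$.
\end{lemma}
\begin{proof}
The values on which $\Theta$ depends are bounded on $\cS$. So the function has the form $s\,\Xi(b/s)$, where $\Xi$ is smooth with compact support, $s=F(p,x)$, and the components of $b$ are $F(p,x+sz_i)$ and $\vf(p,x+sz_i)-\vf(p,x)$. Extended by $0$ for $s\le0$, the function $(s,b)\mapsto s\,\Xi(b/s)$ is homogeneous and smooth off the origin. Apply Lemma~\ref{calc}.
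\end{proof}

\section{An induction principle}\label{Sind}
Let $(f_p,\vf_p)$, $p\in P$, be any family of pairs, and let $\ep_0\in(0,\infty]$. A \emph{move} is a mapping $G:P\times\R^d\to\R^d$ for which there is a constant $C_G$ with
$$|G(p,x)-x|\le C_Gf_p(x).$$
Moves fix the zeros of $f_p$. They are composed in the second variable, and a composition of moves is a move. We usually omit $p$ from the notation. Fix a set $\cG$ of moves which contains the identity and is stable under composition.

For a compact convex $K\subset\oB(0,1)$ and $R\ge1$, let $\Omega(K,R)$ be the set of all $(p,x)$ such that
$$Rf(x)\le\ep_0\quad\text{and}\quad\partial\vf(z)\subset K+\oB(0,1/R)\ \text{ for all }z\in B(x,Rf(x)).$$
These sets decrease as $R$ increases. Since $f$ is $2$-Lipschitz,
\begin{equation}\label{persist}
(p,x)\in\Omega\bigl(K,C+(1+2C)R\bigr),\ \ |z-x|\le Cf(x)\ \Longrightarrow\ (p,z)\in\Omega(K,R).
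\end{equation}
We call $K$ \emph{solvable} if there are $G\in\cG$ and $R$ such that $f(G(x))=0$ on $\Omega(K,R)$. For $\sigma>0$ put
$$D(x,\sigma)=\max_{|w|=1}\Bigl(h_K(w)-\frac{\vf(x+\sigma w)-\vf(x)}\sigma\Bigr).$$
By convexity, $D(x,\sigma)$ is nonincreasing in $\sigma$.

\begin{lemma}\label{ind}
If $\oB(0,1)$ is not solvable, then there is a non-solvable $K$ with the following property. For every $\delta>0$ there are $S\in\cG$ and $A\ge1$ such that $f(S(x))=0$ whenever $(p,x)\in\Omega(K,A)$ and $D(x,\sigma)\ge\delta$ for some positive $\sigma\ge Af(x)$.
\end{lemma}
We will say that $(S,A)$ \emph{belongs to} $\delta$.

\begin{proof}
If $K'\subset K+\oB(0,\frac1{2R})$, then $\Omega(K',2R)\subset\Omega(K,R)$. So the non-solvable sets form a compact family in the Hausdorff metric. Let $K$ be a member with the least mean width. Then all proper compact convex subsets of $K$ are solvable.

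Consider the compact family $\mathcal K$ of all compact convex $K'\subset K$ with
$$\max_{|w|=1}\bigl(h_K(w)-h_{K'}(w)\bigr)\ge\delta/4.$$
Choose $K_1,\dots,K_N\in\mathcal K$, solved by $G_i$ and $R_i$, so that each $K'\in\mathcal K$ lies in some $K_i+\oB(0,\frac1{2R_i})$. Put $S=G_N\circ\dots\circ G_1$. If $R$ is large, then $f(S(x))=0$ on $\Omega(K',R)$ for all $K'\in\mathcal K$. Indeed, for the appropriate $i$, the point $G_{i-1}\circ\dots\circ G_1(x)$ lies in $\Omega(K_i,R_i)$ by \eqref{persist}. So $G_i$ sends it to a zero of $f$, which is not moved afterwards.

Put $A=\max(R,4R/\delta)$. Let $x$ be as in the statement, with $f(x)>0$. By monotonicity we may take $\sigma=Af(x)$. Let $w$ realize the maximum in $D(x,\sigma)$. For $z\in B(x,Rf(x))$ and $\xi\in\partial\vf(z)$ we get
$$\sigma\,\xi\cdot w\le\vf(x+\sigma w)-\vf(z)+|z-x|\le\sigma(h_K(w)-\delta)+2Rf(x).$$
Hence $\xi\cdot w\le h_K(w)-\delta/2$. The point of $K$ nearest to $\xi$ is at distance at most $1/A\le\delta/4$ from $\xi$. It therefore lies in
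$$K'=\{\zeta\in K:\ \zeta\cdot w\le h_K(w)-\delta/4\}\in\mathcal K.$$
Thus $(p,x)\in\Omega(K',R)$.
\end{proof}

When using the lemma, we choose $\xi_0$ in the relative interior of $K$, and replace $K$ by $K-\xi_0$ and $\vf(x)$ by $\vf(x)-\xi_0\cdot x$. This changes neither $\Omega(K,R)$ nor $D$, and \eqref{control} remains true. Now $\vf$ is $2$-Lipschitz and $K\subset\oB(0,2)$. With $W=\operatorname{span}K$, there is $\gamma>0$ such that
\begin{equation}\label{gamma}
h_K(w)\ge2\gamma|w|,\qquad w\in W.
\end{equation}
Using convexity for $|w|\ge\sigma$ and the Lipschitz bounds for $|w|<\sigma$, we obtain
\begin{equation}\label{full}
D(x,\sigma)\le\delta\ \Longrightarrow\ \vf(x+w)\ge\vf(x)+h_K(w)-\delta|w|-4\sigma\quad(w\in\R^d).
\end{equation}

\section{Approximate retractions}\label{Sappr}
Fix $C_0>0$. Let $\mathcal X$ be the space of pairs with $\vf(0)=0$ which satisfy the following condition:
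\begin{itemize}
\item[(A)] for all $R,\eta>0$ there is a continuous $\rho:\oB(0,R)\to\R^d$ with $|\rho(x)-x|\le C_0f(x)+\eta$ and $f(\rho(x))\le\eta$ for all $x\in\oB(0,R)$.
\end{itemize}
Condition (A) implies that $f$ has a zero. It is preserved by locally uniform limits and by passing from $u$ to $u^x$. In particular, $\Sigma=\mathcal X\cap\cS$ is compact.

\begin{proposition}\label{select}
There is a continuous $\Psi:\Sigma\to\R^d$ such that $f(\Psi(u))=0$ for every $u=(f,\vf)\in\Sigma$.
\end{proposition}
\begin{proof}
We use Section~\ref{Sind} with $P=\mathcal X$, $\ep_0=\infty$, and $\cG$ the set of all continuous moves. It suffices to show that $\oB(0,1)$ is solvable. Suppose it is not, and let $K$ be as in Lemma~\ref{ind}. The compact sets
$$\Sigma(R)=\{u\in\Sigma:\ (u,0)\in\Omega(K,R)\}$$
decrease to the set $\Sigma_K$ of those $u\in\Sigma$ whose subgradients all lie in $K$.

\emph{Step 1: it suffices to find a continuous $\Psi_0:\Sigma_K\to\R^d$ with $f(\Psi_0(u))<\frac12$.}
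Extend such a mapping continuously to $\Sigma$. By compactness, the inequality holds on some $\Sigma(R)$. The continuous move $G(u,y)=y+f(y)\Psi_0(u^y)$ then satisfies $f(G(y))\le f(y)/2$ on $\Omega(K,R)$.

Let $R'=2C_G+(1+4C_G)R$ and $u\in\Sigma(R')$. By induction and \eqref{persist}, the iterates $y_n=G^n(u,0)$ satisfy $|y_n|\le2C_G$, $(u,y_n)\in\Omega(K,R)$ and $f(y_n)\le2^{-n}$. They converge uniformly on $\Sigma(R')$ to a zero $\Psi_1(u)$ of $f$. Extend $\Psi_1$ continuously to $\Sigma$. The move $y+f(y)\Psi_1(u^y)$ shows that $K$ is solvable, which is a contradiction.

\smallskip
Now normalize $K$ as at the end of Section~\ref{Sind}. For $u\in\Sigma_K$ we have $\vf(x+w)\le\vf(x)+h_K(w)$ for all $x,w$. Hence $\vf$ and $f$ are constant in the directions of $W^\perp$. If $W=\{0\}$, then $\Sigma_K$ is empty by (A), and there is nothing more to prove. Otherwise, we compose all moves given by Lemma~\ref{ind} with $\pi_W$ and work in $W$. All mappings $\Sigma_K\times W\to W$ below are continuous and fix the zeros of $f$.

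\emph{Step 2: reduction to a bounded region.}
Let $(S_0,A_0)$ belong to $\gamma$. Put $c=\min(\gamma,\frac1{3A_0})$, and let $(S_1,A_1)$ belong to $c$. Consider the compact set
$$\mathcal A=\{u\in\Sigma_K:\ D(0,A_1)\le c\}.$$
For $u\in\Sigma_K\setminus\mathcal A$ we have $f(S_1(0))=0$. For $u\in\mathcal A$, \eqref{gamma} gives
\begin{equation}\label{positive}
\vf(y)\ge\gamma|y|\quad\text{whenever }y\in W,\ |y|\ge A_1.
\end{equation}
Put
$$Q(y)=\Bigl(1-\frac{f(y)}{c|y|}\Bigr)_+y,\qquad Q(0)=0,\qquad E=S_0\circ Q.$$
Let $u\in\mathcal A$, and suppose that $y'=Q(y)=ty$ satisfies $|y'|\ge R_1:=(1+4A_1)/c$. Then $f(y)<c|y|$. By \eqref{control} and \eqref{full},
$$f(y')\le tf(y)+1+t\vf(y)-\vf(ty)\le2c|y'|+1+4A_1\le|y'|/A_0.$$
Moreover, $\vf(y')\ge\vf(0)$ by \eqref{positive}. The direction $-y'/|y'|$ thus shows that $D(y',|y'|)\ge2\gamma$, and so $f(S_0(y'))=0$. Consequently, there is $R_2$ such that
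\begin{equation}\label{bounded}
f(E(y))=0\ \text{ or }\ |E(y)|\le R_2\qquad(u\in\mathcal A,\ y\in W).
\end{equation}

\emph{Step 3: cones.}
Let $\mathcal C$ consist of those $u\in\mathcal A$ for which there is $v\in W$ with $\vf(v+w)=\vf(v)+h_K(w)$ for all $w$. This $v=v(u)$ is the unique minimum point of $\vf$ on $W$, and $|v|\le A_1$ by \eqref{positive}. Hence $\mathcal C$ is closed and $v(\cdot)$ is continuous. Extend it to a continuous mapping $\Sigma_K\to W$, and put
$$E_*(y)=y+\min(1,f(y))\,(v(u)-y).$$
If $u\in\mathcal C$, then $f$ is affine on each ray issuing from $v$. As $f$ is nonnegative and has a zero, $f(v)=0$. Therefore
$$f(E_*(y))=(1-f(y))_+f(y)\le\tfrac14.$$
So there is an open neighbourhood $O_*$ of $\mathcal C$ in $\Sigma_K$ on which $f(E_*(y))<\frac12$ for all $|y|\le R_2$.

\emph{Step 4: other shapes.}
Let $u_0=(f_0,\vf_0)\in\mathcal A\setminus\mathcal C$, and put $R_3=R_2+C_0(1+2R_2)+1$. For $u_0$ and each $z\in W$ we have $D(z,\sigma)>0$ for some $\sigma$. By compactness and monotonicity, there are $\delta,\sigma>0$ such that $D(z,\sigma)\ge\delta$ for all $z\in W\cap\oB(0,R_3)$ and all $u$ near $u_0$. Let $(S,A)$ belong to $\delta$, and choose $\eta\in(0,1)$ with $A(4C_0+3)\eta\le\sigma$.

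Take $\rho$ from (A) for $u_0$, $R_2$ and $\eta$. Compose it with $\pi_W$ and extend it continuously to $W$. Put
$$z=y+\min(1,f(y)/\eta)\,(\rho(y)-y).$$
Suppose that $|y|\le R_2$ and that $|f-f_0|\le\eta$ on $\oB(0,R_3)$. Then $|z|\le R_3$. If $f(y)\ge\eta$, then $f(z)\le2\eta$. Otherwise $|z-y|\le(2C_0+1)\eta$, and $f(z)\le(4C_0+3)\eta$. Thus $E_{u_0}(y)=S(z)$ is a zero of $f$ for all $|y|\le R_2$ and all $u$ in a neighbourhood $O_{u_0}$ of $u_0$.

\emph{Step 5.}
Cover $\mathcal A\setminus O_*$ by $O_{u_1},\dots,O_{u_N}$, and put
$$\Psi_0(u)=(E_*\circ E)\circ(E_{u_N}\circ E)\circ\dots\circ(E_{u_1}\circ E)\circ S_1(0).$$
A zero of $f$, once reached, is never left. So \eqref{bounded} shows that $f(\Psi_0(u))=0$ if $u\notin\mathcal A$ or $u$ lies in some $O_{u_i}$. In the remaining case $u\in\mathcal A\cap O_*$, and $f(\Psi_0(u))<\frac12$. Step 1 finishes the proof.
\end{proof}

\begin{proposition}\label{halve}
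Let $F\in\cD$ be a nonnegative function on $\R^k\times\R^d$, and let $C_0>0$. Then there are a move $T\in\cD$ and $R_0>0$ such that
$$F(p,T(p,x))\le\tfrac12F(p,x)$$
whenever there exists a continuous $\rho:\oB(x,R_0F(p,x))\to\{F(p,\cdot)=0\}$ with $|\rho(z)-z|\le C_0F(p,z)$ for all $z$.
\end{proposition}
\begin{proof}
Extend $\Psi$ from Proposition~\ref{select} to $\cS$, and approximate it by a mapping $\Theta$ with elementary components. If the approximation is good enough, then $f(\Theta(u))<\frac12$ on an open neighbourhood $N$ of $\Sigma$ in $\cS$. By Lemma~\ref{elem}, the move
$$T(p,x)=x+F(p,x)\Theta(u_p^x)$$
belongs to $\cD$. For large $R_0$, the existence of $\rho$ forces $u_p^x\in N$. Indeed, otherwise a sequence of shapes in $\cS\setminus N$ would converge to a shape satisfying (A).
\end{proof}

\section{Exact retractions}\label{Sexact}
Let $F\in\cD$ be a nonnegative function on $\R^k\times\R^d$. We call a move $G$ \emph{outer} if, for each $p$, the mapping $G(p,\cdot)$ sends the closure of $\{F(p,\cdot)>0\}$ into itself.

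\begin{proposition}\label{exact}
Suppose that there are a move $T\in\cD$, $q\in(0,1)$ and $\ep_0>0$ such that $F(p,T(p,x))\le qF(p,x)$ whenever $F(p,x)\le\ep_0$. Then there are a move $G\in\cD$ and $\ep_1>0$ such that $F(p,G(p,x))=0$ whenever $F(p,x)\le\ep_1$. If $T$ is outer, then $G$ can be chosen outer.
\end{proposition}
\begin{proof}
Let $\cG$ consist of all moves from $\cD$, or of all outer moves from $\cD$ if $T$ is outer. Write $f=F(p,\cdot)$. We have to show that $\oB(0,1)$ is solvable. Suppose it is not. Take $K$ from Lemma~\ref{ind} and normalize it. We will show that $K$ is solvable.

\emph{Step 1: constants.}
Choose $C_1\ge1$ with $C_1\geq C_T/(1-q)$. If $f(x)\le\ep_0$, then the iterates $T^n(x)$ stay within $C_1f(x)$ of $x$ and converge to a zero of $f$. Let $(S_0,A_0)$ belong to $\gamma$, and put
$$c=\min\Bigl(\gamma,\frac1{7A_0}\Bigr),\qquad\delta=\min\Bigl(c,\frac1{12C_1}\Bigr).$$
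Let $(e_i)$ be an orthonormal basis of $W$. Choose a nonempty finite set $\Xi$ in the relative interior of $K$, containing all $\pm\gamma e_i$, and then $\delta_1>0$, so that
\begin{equation}\label{net}
h_K(w)-\delta|w|\le h_\Xi(w)\le h_K(w)-2\delta_1|w|,\qquad w\in W.
\end{equation}
Let $(S_1,A_1)$ belong to $\delta_1$, and put $C_2=4(A_1+C_{S_1})$.

\emph{Step 2: a move towards the vertex.}
For arbitrary $(p,x)$ put
$$s=f(x),\qquad y=S_1(x),\qquad\beta=C_2s/\delta_1,\qquad I=\Bigl\{\sum t_ie_i:\ |t_i|\le\beta\Bigr\}.$$
For $\xi\in\Xi$ let
$$m_\xi=\min_{w\in I}\bigl(\vf(y+w)-\xi\cdot w\bigr),$$
and let this minimum be attained at $w=x_\xi-y$. Define
$$v=y+\sum_i\frac{m_{-\gamma e_i}-m_{\gamma e_i}}{2\gamma}\,e_i,\qquad
a=\max_{\xi\in\Xi}\bigl(\vf(v)-\xi\cdot(v-y)-m_\xi\bigr).$$
Testing each of the two minima $m_{\pm\gamma e_i}$ at the minimum point of the other gives
\begin{equation}\label{between}
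x_{-\gamma e_i}\cdot e_i\le v\cdot e_i\le x_{\gamma e_i}\cdot e_i.
\end{equation}
In particular, $v\in y+I$ and $a\ge0$. By the definition of $a$,
\begin{equation}\label{cone}
\vf(z)\ge\vf(v)+h_\Xi(z-v)-a,\qquad z\in y+I.
\end{equation}
Further, put
\begin{gather*}
w=y-v,\qquad e=\bigl(\vf(y)-\vf(v)-h_\Xi(w)\bigr)_+,\qquad b=f(y)-e,\\
\lambda=\bigl(\min(|w|-a/c,\ b/c-|w|)\bigr)_+,\qquad y'=y-\lambda\frac w{|w|},
\end{gather*}
with $y'=y$ if $w=0$. By \eqref{control} and \eqref{cone},
\begin{equation}\label{ray}
|f(v+tw)-tf(y)-(1-t)f(v)|\le te+a,\qquad t\in[0,1].
\end{equation}

We claim that $Q:x\mapsto y'$ belongs to $\cG$. It is a move, since $\lambda\le f(y)/c$.

As a function of $(p,y,\beta)$ with $\beta\ge0$, the number $m_\xi$ is a partial minimum of a Lipschitz convex function under jointly convex constraints. It is convex and Lipschitz, and so it extends to such a function on the whole space. Hence $v,a,w,b,\lambda$ are mappings of class $\cD$ in $(p,x)$. On the set $0\le\lambda\le|w|$, the mapping $(w,\lambda)\mapsto\lambda w/|w|$ agrees with $\chi(\lambda/|w|)\lambda w/|w|$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[0,1]$. Lemma~\ref{calc} now gives $Q\in\cD$.

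If $\lambda>0$, then $b>c|w|$ and $|w|-\lambda\ge a/c$. So for $1-\lambda/|w|<t\le1$, \eqref{ray} gives
$$f(v+tw)\ge tb-a>0.$$
Thus either $y'=y$, or $y'$ lies in the closure of $\{f>0\}$. So $Q$ is outer if $S_1$ is. The claim follows.

\smallskip
We will prove that, for large $n$ and $R$, the move
$$G=S_1\circ T^n\circ S_0\circ Q$$
satisfies $f(G(x))=0$ on $\Omega(K,R)$. Let $(p,x)\in\Omega(K,R)$. Every point occurring below lies within $Cs$ of $x$, where $C$ does not depend on $n$ and $R$. So, for large $R$, all these points satisfy $f\le\ep_0$ and lie in $\Omega(K,A_0)\cap\Omega(K,A_1)$, by \eqref{persist}. Moreover, any two of them satisfy
\begin{equation}\label{upper}
\vf(z')-\vf(z)\le h_K(z'-z)+|z'-z|/R.
\end{equation}
We take $R\ge1/\delta$. Then $e\le2\delta|w|$. If $f(y)=0$, then $G(x)=y$. So assume that $f(y)>0$.

\emph{Step 3: the minima are global, and $f(v)\le4a$.}
Since $f(S_1(x))>0$, we have $D(x,A_1s)<\delta_1$. By \eqref{full} and \eqref{net},
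$$\vf(y+\omega)-\xi\cdot\omega\ge\vf(y)+\delta_1|\omega|-C_2s\qquad(\omega\in W,\ \xi\in\Xi).$$
The right-hand side exceeds $\vf(y)$ for $|\omega|>\beta$. Hence $m_\xi$ is the minimum over all of $W$, and \eqref{cone} holds for all $z\in y+W$.

Choose $\omega\in\R^d$ with $f(v+\omega)=0$ and $|\omega|\le C_1f(v)$. Apply \eqref{cone} at $v+\pi_W\omega$, and then use \eqref{net} and \eqref{upper}. This gives
$$\vf(v+\omega)\ge\vf(v)+h_K(\omega)-2\delta|\omega|-a,\qquad
\vf(v+2\omega)\le\vf(v)+2h_K(\omega)+2\delta|\omega|.$$
Now \eqref{control} on the segment from $v$ to $v+2\omega$, with $t=\frac12$, yields
$$\tfrac12f(v)\le3\delta|\omega|+a\le\tfrac14f(v)+a.$$
So $f(v)\le4a$.

\emph{Step 4: $y'$ is far from the vertex.}
Put $\ell=|y'-v|=|w|-\lambda$, and suppose that $\ell>5a/c$. Then $b<2c|w|$, since otherwise $\lambda=(|w|-a/c)_+$ and $\ell\le a/c$. Using \eqref{ray} with $t=\ell/|w|$, we get
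$$f(y')\le t(b+2e)+5a\le(2c+4\delta)\ell+5a\le7c\ell\le\ell/A_0.$$
By \eqref{cone}, \eqref{net} and \eqref{gamma},
$$\vf(y')\ge\vf(v)+(2\gamma-\delta)\ell-a\ge\vf(v).$$
The direction $-w/|w|$ thus shows that $D(y',\ell)\ge2\gamma$. Hence $f(S_0(y'))=0$, and so $f(G(x))=0$.

\emph{Step 5: $y'$ is near the vertex.}
Suppose that $\ell\le5a/c$. Then $f(y')\le4a+10a/c$. So the point $z=T^n(S_0(y'))$ satisfies
$$|z-v|\le C_3a,\qquad f(z)\le q^nC_3a,$$
where $C_3$ does not depend on $n$ and $R$. If $a=0$, we are done. Let $a>0$.

Let $z'$ be the orthogonal projection of $z$ onto $y+W$, and put $\mu=\max_\xi|x_\xi-z'|$. By \eqref{between}, $|v-z'|\le\sqrt d\,\mu$. Therefore
$$a=\max_\xi\bigl(\vf(v)-\vf(x_\xi)-\xi\cdot(v-x_\xi)\bigr)\le4(1+\sqrt d)\mu\le8d\mu.$$
Choose $\xi$ such that $\omega=x_\xi-z'$ has length $\mu$. The minimality of $x_\xi$ and \eqref{net} give
$$\vf(z'+\omega)-\vf(z')\le\xi\cdot\omega\le h_K(\omega)-2\delta_1\mu.$$
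The vector $z-z'$ lies in $W^\perp$ and has length at most $C_3a\le8dC_3\mu$. By \eqref{upper}, replacing $z'$ by $z$ changes the left-hand side by at most $16dC_3\mu/R$.

Choose $n$ and $R$ so that $8dA_1C_3q^n\le1$ and $16dC_3/R\le\delta_1$. Then $D(z,\mu)\ge\delta_1$ and $A_1f(z)\le\mu$. Hence $f(G(x))=f(S_1(z))=0$.

Thus $K$ is solvable, which is a contradiction.
\end{proof}

\section{Retractions onto WDC sets in $\R^d$}

\begin{theorem}\label{retracts}
A compact set $M\subset\R^d$ is a DC neighbourhood retract if and only if there is $C>0$ such that, on some neighbourhood of $M$,
\begin{enumerate}[label={\rm(\alph*)}]
\item there is a locally DC function $f$ with $d_M/C\le f\le Cd_M$, and
\item there is a continuous mapping $\rho$ into $M$ with $|\rho(x)-x|\le Cd_M(x)$.
\end{enumerate}
\end{theorem}
\begin{proof}
A DC retraction $r$ is Lipschitz near $M$. So we can take $f(x)=|x-r(x)|$ and $\rho=r$.

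Conversely, replace $f$ by $\chi f+1-\chi$, where $\chi$ is a smooth cut-off function which equals $1$ near $M$. Then $f\in\cD$ and $\{f=0\}=M$. The hypothesis of Proposition~\ref{halve}, with $k=0$, holds at every point where $f$ is small enough. Proposition~\ref{exact} provides the retraction.
\end{proof}

\begin{theorem}\label{deform}
Let $f$ be a proper Lipschitz DC aura for a compact set $M\subset\R^d$. Then there are $\ep',C>0$ and a DC mapping $H:\R^d\times\R\to\R^d$ such that, for $f(x)<\ep'$ and $t,t'\in[0,1]$,
\begin{enumerate}[label={\rm(\roman*)}]
\item $H(x,0)=x$ and $|H(x,t)-H(x,t')|\le C|t-t'|f(x)$;
\item $f(H(x,t))=(1-t)f(x)$;
\item $H(\cdot,1)$ maps $\{f=s\}$ onto $\partial M$ for every $0<s<\ep'$.
\end{enumerate}
In particular, every compact WDC set is a DC neighbourhood retract.
\end{theorem}
\begin{proof}
Let $\ep$ and $\theta$ be as in \eqref{flow}. Replacing $f$ by $\min(f,1)$, we have $f\in\cD$.

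Apply Proposition~\ref{halve} to the function $(c,x)\mapsto|f(x)-c|$ with $C_0=2/\ep$. We obtain $T_1$ and $R_0$. Choose $\eta\in(0,\frac12)$ with $\eta R_0\lip f\le\frac12$. If $f(x)<\ep/2$ and $0<\Delta\le\eta f(x)$, then $0<f<\ep$ on $\oB(x,R_0\Delta)$. On this ball we can take $\rho=\theta(f(x)-\Delta,\cdot)$. Therefore
\begin{equation}\label{level}
f(x)-\tfrac32\Delta\le f\bigl(T_1(f(x)-\Delta,x)\bigr)\le f(x)-\tfrac12\Delta.
\end{equation}
Now put $\bar c=\min(c_+,\ep/8)$ and define
\begin{gather*}
F(c,x)=(f(x)-\bar c)_+,\qquad\Delta(c,x)=\eta\min\bigl(F(c,x),(\ep/2-f(x))_+\bigr),\\
T(c,x)=T_1(f(x)-\Delta(c,x),x).
\end{gather*}
By \eqref{level}, $T\in\cD$ is an outer move for $F$. Moreover, $F(c,T(c,x))\le(1-\eta/2)F(c,x)$ whenever $F(c,x)\le\ep/8$.

Let $G$ be the outer move given by Proposition~\ref{exact}, and let $\ep'=\min(\ep_1,\ep/8)$. If $0\le c<f(x)<\ep'$, then $G(c,x)$ lies both in $\{f\le c\}$ and in the closure of $\{f>c\}$. So $f(G(c,x))=c$, and $G(0,x)\in\partial M$. Also, $G(f(x),x)=x$. Since $G$ is Lipschitz, the mapping
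$$H(x,t)=G((1-t)f(x),x)$$
satisfies (i) and (ii).

It remains to prove the surjectivity in (iii). By Clarke's implicit function theorem \cite[\S7.1]{Cl}, $N_s=\{f=s\}$ is a compact topological manifold without boundary. The mappings $x\mapsto\theta(s,G(c,x))$ of $N_s$ into itself depend continuously on $c\in(0,s]$, and for $c=s$ we get the identity. So they have degree one modulo $2$ on each component and are surjective. As $\theta(s,\cdot)$ maps $N_c$ bijectively onto $N_s$, it follows that $G(c,N_s)=N_c$.

Given $y\in\partial M$, choose $y_n\to y$ with $0<f(y_n)<s$, and $x_n\in N_s$ with $G(f(y_n),x_n)=y_n$. Any limit point $x$ of $(x_n)$ satisfies $G(0,x)=y$.
\end{proof}

\begin{remark}
The mapping $H$ is Lipschitz on $\{f<\ep'\}\times[0,1]$, and
$$|H(x,t)-H(x,1)|\le Cf(H(x,t)).$$
After decreasing $\ep'$, it therefore has the properties listed in \cite[Lemma~3.1]{PRZ}. (If $f$ takes negative values, use $f_+$.) This answers \cite[Question~8.1]{PRZ}.
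\end{remark}

A rectifiable curve has \emph{finite turn} if the derivative of its arc-length parametrization has bounded variation.

\begin{corollary}\label{curves}
Let $M\subset\R^d$ be a closed locally WDC set. Any two points in the same component of $\partial M$ are joined in $\partial M$ by a curve with finite turn.
\end{corollary}
\begin{proof}
Finite turn is preserved by concatenation. So it suffices to join $p\in\partial M$ to every nearby $y\in\partial M$ by such a curve which stays close to $p$. We may thus assume that $M$ is compact and WDC. Let $f,H$ be as in Theorem~\ref{deform}, and put $r=H(\cdot,1)$ and $s=|y-p|$.

Choose $z$ with $f(z)=s$ and $r(z)=y$. Then $|z-p|\le Cs$. The function $t\mapsto f(p+t(z-p))$ on $[0,1]$ vanishes at $0$ and has mean slope $s$. By Lemma~\ref{radial}, its slope varies by $o(s)$, so the function is positive on $(0,1]$.

Hence the curve $t\mapsto r(p+t(z-p))$ joins $p$ to $y$ in $\partial M$. Its derivative has mean $y-p$ and total variation $o(s)$. For small $s$ its speed is at least $s/2$, and so its unit tangent has bounded variation.
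\end{proof}

\section{WDC sets in $\R^3$}\label{Sthree}
Fix $L\ge1$. In this section, an \emph{$L$-retract} is the image of an $L$-Lipschitz retraction defined on the whole space. We write $Z_n\to Z$ if $d_{Z_n}\to d_Z$ locally uniformly. By the Arzel\`a--Ascoli theorem, the $L$-retracts with $d_Z(0)=1$ form a compact space.

\subsection{A canonical direction in the plane}

\begin{lemma}\label{plane}
To each $L$-retract $Z\subset\R^2$ one can assign a smooth unit vector field $V_Z$ on $\R^2\setminus Z$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $V_Z(y)$ is continuous in $(Z,y)$, and the assignment commutes with similarities.
\item $d_Z\to0$ along every maximal forward trajectory of $V_Z$.
\item $|\nabla V_Z|\le C/d_Z$, where $C$ depends only on $L$.
\item On a component of $\R^2\setminus Z$ which is a half-plane, $V_Z$ is the unit normal pointing to $Z$.
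\end{enumerate}
\end{lemma}
\begin{proof}
Identify $\R^2$ with $\mathbb C$. If $Z=\{z_0\}$, put $V_Z(y)=(z_0-y)/|z_0-y|$.

Otherwise, let $\hat Z$ be the closure of $Z$ in the Riemann sphere. It is a nondegenerate continuum, so the component $U$ of its complement which contains $y$ is simply connected. Since $Z$ is a retract of the plane, $U$ is unbounded. Let $g:\DD\to U$ be a conformal mapping of the unit disc with $g(0)=y$. We will use the following fact.
\begin{itemize}
\item[(J)] Let $\Gamma$ be a crosscut of $U$ with endpoints $a,b\in Z$, contained in $\oB(a,\sigma)$. Then $\Gamma$ does not separate in $U$ any two points lying outside $\oB(a,L\sigma)$.
\end{itemize}
Indeed, the image $J$ of the segment $[a,b]$ under the retraction is a continuum in $Z\cap\oB(a,L\sigma)$. The compact sets $\hat Z$ and $\Gamma\cup J$ have the connected intersection $J$, and neither of them separates the two points. By Janiszewski's theorem \cite[Ch.~1]{Po}, their union does not separate them either.

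There is exactly one point $\zeta\in\overline\DD$ near which $g$ is unbounded. If $Z$ is compact, it is the pole of $g$. If $Z$ is unbounded, then $g$ has no pole, and it has finite radial limits almost everywhere. Two such points of $\partial\DD$ could then be separated by two radii whose images form a bounded crosscut, contrary to (J). Define
$$V_Z(y)=-\frac{g'(0)\zeta}{|g'(0)\zeta|}.$$

Let $h\circ g$ be the Green function of $\DD$ with pole $\zeta$ if $|\zeta|<1$, and the Poisson kernel with pole $\zeta$ if $|\zeta|=1$. Up to a positive factor, $h$ does not depend on the choice of $y\in U$ and $g$. Hence $V_Z=-\nabla h/|\nabla h|$ on $U\cap\mathbb C$. This proves (iv) and the invariance under similarities. It also shows that the argument of $V_Z$ is locally a harmonic function. The forward trajectory from $y$ is the image of the radius ending at $-\zeta/|\zeta|$. It is bounded and tends to $\partial U$, which gives (ii).

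To prove continuity, let $Z_n\to Z$. After translations, we may assume that all base points equal $0\notin Z$. As the sets $Z_n$ are connected, $\hat Z_n\to\hat Z$ in the Hausdorff metric of the sphere.

Suppose first that $Z=\{z_0\}$. For nondegenerate $Z_n$, the function $h_n$ differs by a constant from the logarithmic potential $\int\log|\cdot-w|\,d\mu_n(w)$ of a probability measure on $Z_n$. So $V_{Z_n}(0)\to z_0/|z_0|$.

If $Z$ is nondegenerate, normalize $g_n'(0)>0$ and $g'(0)>0$. By Carath\'eodory's kernel theorem \cite[Ch.~1]{Po}, $g_n\to g$ locally uniformly in the spherical metric. It remains to show that $\zeta_n\to\zeta$. Suppose that a subsequence converges to $\zeta'\ne\zeta$. Then $g$ is bounded near $\zeta'$. Thus $|\zeta'|=1$, since a limit in $\DD$ of poles of $g_n$ is a pole of $g$.

Fix a small $\sigma>0$. By the length--area inequality \cite[Ch.~2]{Po}, there is $\sigma_n\in(\sigma,\sqrt\sigma)$ such that
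$$\Gamma_n=g_n\bigl(\DD\cap\partial B(\zeta',\sigma_n)\bigr)$$
has spherical length at most $C/\sqrt{\log(1/\sigma)}$. This curve contains $g_n((1-\sigma_n)\zeta')$. For large $n$, this point lies in a bounded set which does not depend on $\sigma$. So, for small $\sigma$ and large $n$, $\Gamma_n$ is a crosscut of arbitrarily small Euclidean diameter with endpoints in $Z_n$. Yet it separates $0=g_n(0)$ from the images of points near $\zeta_n$, which include arbitrarily large points. This contradicts (J), and (i) is proved.

Finally, by (i) and compactness, the oscillation of the argument of $V_Z$ on $B(0,\frac12)$ is bounded uniformly over all $Z$ with $d_Z(0)=1$. The gradient estimate for harmonic functions and scaling give (iii).
\end{proof}

\subsection{Construction of an aura}
Let $d\le3$. Denote by $\cZ$ the family of all $L$-retracts in $\R^d$ which are invariant under translations along some line. It is closed.

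\begin{lemma}\label{split}
To each $Z\in\cZ$ one can assign a smooth unit vector field $V_Z$ on $\R^d\setminus Z$ and a function $g_Z\ge0$ with zero set $Z$, so that
$$\lip g_Z\le C,\qquad|\nabla V_Z|\le C/d_Z,\qquad V_Z\cdot\nabla g_Z\le-\tfrac12\ \text{ a.e. off }Z,$$
where $C$ depends only on $L$. Moreover, $g_Z(y)$ is continuous in $(Z,y)$, and $g_{x+sZ}(x+sy)=s\,g_Z(y)$ for $s>0$.
\end{lemma}
\begin{proof}
If $Z\ne\R^d$ is invariant along a hyperplane, then it is the product of this hyperplane with a closed interval. In this case let $V_Z$ be the unit normal pointing to $Z$. This covers the cases $d\le2$.

If $d=3$ and $Z$ is invariant along a line $\ell$, then $Z'=Z\cap\ell^\perp$ is an $L$-retract in $\ell^\perp$. Put $V_Z(y)=V_{Z'}(\pi_{\ell^\perp}y)$. If $\ell$ is not unique, then by Lemma~\ref{plane}~(iv) this agrees with the preceding definition. Passing to convergent sequences of lines, we see that $V_Z(y)$ is continuous in $(Z,y)$.

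The fields $d_ZV_Z$, extended by $0$ on $Z$, are Lipschitz on $\R^d$ with a common constant. Let $\Phi_t$ denote the flow of such a field. Along a trajectory off $Z$, the distance $d_Z$ tends to $0$, and its logarithm is a $1$-Lipschitz function of $t$. By compactness and scaling, there is $t_0$ such that every such trajectory halves $d_Z$ at some time in $[0,t_0]$. Hence
$$d_Z(\Phi_ty)\le e^{t_0}2^{-\lfloor t/t_0\rfloor}d_Z(y).$$
So there is $\Lambda$, depending only on $L$, with $d_Z\circ\Phi_\Lambda\le d_Z/2$. Put
$$g_Z(y)=\int_0^\Lambda d_Z(\Phi_ty)\,dt.$$
The derivative of $g_Z$ along the flow equals $d_Z\circ\Phi_\Lambda-d_Z\le-d_Z/2$. The other properties follow from those of the flow.
\end{proof}

\begin{theorem}\label{three}
Let $d\le3$. A compact set $M\subset\R^d$ is WDC if and only if it is a DC neighbourhood retract. Equivalently, $M$ is WDC if and only if it satisfies conditions {\rm(a)} and {\rm(b)} of Theorem~\ref{retracts}.
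\end{theorem}
\begin{proof}
By Theorems~\ref{retracts} and~\ref{deform}, it suffices to construct a DC aura from a DC retraction $r$. Let $r$ be $L$-Lipschitz near $M$. As in the proof of Theorem~\ref{retracts}, there are $C_0>0$ and a pair $u=(f,\vf)$ such that $\{f=0\}=M$ and $f(x)=|x-r(x)|/C_0$ near $M$.

Let $\Sigma'$ be the set of shapes $u'=(f',\vf')$ whose zero set $Z(u')=\{f'=0\}$ belongs to $\cZ$ and satisfies $d_{Z(u')}\le C_0f'$. Since also $f'\le2d_{Z(u')}$, the set $\Sigma'$ is compact, and $Z(u')$ depends continuously on $u'\in\Sigma'$.

Let $\eta\in(0,\frac18)$ be a small number, depending only on $L$, to be fixed below. By the Tietze and Stone--Weierstrass theorems, there is an elementary function $\Theta>0$ on $\cS$ such that
$$|\Theta(u')-g_{Z(u')}(0)|\le\eta^2,\qquad u'\in\Sigma'.$$
Fix a smooth probability density $\psi$ supported in the unit ball. Define
$$g_0(x)=f(x)\Theta(u^x),\qquad G(x,\sigma)=\int g_0(x+\sigma z)\psi(z)\,dz,\qquad g(x)=G(x,\eta f(x)).$$
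By Lemma~\ref{elem}, $g_0\in\cD$. Averaging preserves convexity and Lipschitz constants, so $G\in\cD$ and $g\in\cD$. Moreover, $g$ is comparable with $f$. We claim that $g$ is an aura for $M$.

Suppose, to the contrary, that $x_n\to p\in M$, $s_n=f(x_n)>0$, $\xi_n\in\partial g(x_n)$ and $\xi_n\to0$. Lemma~\ref{radial}, applied to $g$, gives $s_n/|x_n-p|\to0$. Passing to a subsequence, we may assume that
$$\frac{x_n-p}{|x_n-p|}\to\nu,\qquad u^{x_n}\to u'=(f',\vf'),$$
and that the mappings $z\mapsto(r(x_n+s_nz)-x_n)/s_n$ converge. Their limit is an $L$-Lipschitz retraction $r'$ of $\R^d$ with $f'(z)=|z-r'(z)|/C_0$. Its image is $Z=Z(u')$.

Now apply Lemma~\ref{radial} to $\vf$. The $\nu$-components of the subgradients of $\vf$ at $x_n+s_nz$ converge to the derivative of $\vf$ at $p$ in direction $\nu$, uniformly for bounded $z$. Thus $\vf'$ is affine, and $f'$ is constant, on lines parallel to $\nu$. Therefore $u'\in\Sigma'$.

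On $\oB(0,\frac14)$ we have $\frac12\le f'\le\frac32$, and the functions $g_0(x_n+s_nz)/s_n$ converge uniformly to $f'(z)\Theta((u')^z)$. Since $(u')^z\in\Sigma'$, the scaling property of $g_Z$ shows that, for large $n$,
$$|g_0(x_n+s_nz)/s_n-g_Z(z)|\le2\eta^2,\qquad|z|\le\tfrac14.$$
Put $G_Z(x,\sigma)=\int g_Z(x+\sigma z)\psi(z)\,dz$. Differentiating the kernel in the two convolutions, we obtain
$$|\nabla G(x_n,\eta s_n)-\nabla G_Z(0,\eta)|\le C\eta,$$
where the gradients are taken in both variables. Here and below, $C$ depends only on $L$ and $\psi$.

Let $V=V_Z(0)$. Since $d_Z(0)\ge\frac12$, Lemma~\ref{split} gives
$$V\cdot\nabla_xG_Z(0,\eta)\le-\tfrac12+C\eta,\qquad|\partial_\sigma G_Z(0,\eta)|\le C.$$
As $G$ is smooth for $\sigma>0$, the chain rule yields
$$\xi_n\in\nabla_xG(x_n,\eta s_n)+\eta\,\partial_\sigma G(x_n,\eta s_n)\,\partial f(x_n).$$
Hence $\xi_n\cdot V\le-\frac12+C\eta\le-\frac14$, provided $\eta$ was chosen small enough. This contradicts $\xi_n\to0$.
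\end{proof}

\begin{corollary}\label{borel}
Let $d\le3$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $M\subset\R^n$ be a compact WDC set, and let $h:M\to M'\subset\R^d$ be a bijection such that $h$ and $h^{-1}$ are restrictions of DC mappings. Then $M'$ is WDC.
\item The compact WDC sets form an $F_\sigma$ subset of the space of compact subsets of $\R^d$ with the Hausdorff metric.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Let $r$ be a DC retraction onto $M$. With $h$ and $h^{-1}$ extended, $h\circ r\circ h^{-1}$ is a DC retraction of a neighbourhood of $M'$ onto $M'$.

(ii) Let $\mathcal W_j$ be the family of compact sets $M$ for which some $r:\R^d\to\R^d$ fixes $M$, maps $\{d_M<1/j\}$ into $M$, and has components which are differences of $j$-Lipschitz convex functions. By the Arzel\`a--Ascoli theorem, $\mathcal W_j$ is closed. By Lemma~\ref{calc}~(iii), $\bigcup_j\mathcal W_j$ is the family of all DC neighbourhood retracts.
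\end{proof}

\subsection{Higher dimensions}

\begin{example}\label{knot}
For each $d\ge4$ there is a DC neighbourhood retract in $\R^d$ which is not WDC.
\end{example}
\begin{proof}
Let $\Gamma=\kappa(\R)\subset\R^3$ be a long trefoil, where $\kappa$ is a smooth embedding and $\kappa(a)=(a,0,0)$ for $|a|\ge1$. Write $\kappa(a)=(a,0,0)+\alpha(a)$. Choose $\beta\in C_c^\infty(\R^3)$ such that $y\mapsto y_1+\beta(y)$ is a left inverse of $\kappa$.

For $s>0$ put $\alpha_s(a)=s\alpha(a/s)$ and $\beta_s(y)=s\beta(y/s)$, and for $s\le0$ let $\alpha_s=0$ and $\beta_s=0$. By Lemma~\ref{calc}~(ii), both are DC jointly in $s$ and the other variable. For $t,a\in\R$, $y\in\R^3$ and $z\in\R^{d-4}$, define the DC mappings
$$j(t,a,z)=\bigl(t,\ (a,0,0)+\alpha_{t^2}(a),\ z\bigr),\qquad j^*(t,y,z)=\bigl(t,\ y_1+\beta_{t^2}(y),\ z\bigr).$$
Then $j^*\circ j$ is the identity. Let $P$ be the nearest point mapping onto the cube $[-1,1]^{d-2}$. Then $j\circ P\circ j^*$ is a DC retraction of $\R^d$ onto $M=j([-1,1]^{d-2})$.

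Suppose that $M$ is WDC, and let $H$ be as in Theorem~\ref{deform}. The group $\pi_1(\R^3\setminus\Gamma)$ is not abelian, so there is a loop $\omega$ in $\R^3\setminus\Gamma$ which is null-homologous but not null-homotopic. For small $t>0$, the loop $\omega_t=(t,t^2\omega,0)$ misses $M$ and lies within $Ct^2$ of it. So all the loops $H(\omega_t,\tau)$, $0\le\tau\le1$, lie in a ball $B((t,0,0),Ct^2)$, with $C$ independent of $t$.

Fix a small $t$. In this ball, $M$ is the preimage of $\Gamma$ under $\Pi(t',y,z)=y/(t')^2$. The loops $\Pi(H(\omega_t,\tau))$, $0\le\tau<1$, therefore deform $\omega$ within $\R^3\setminus\Gamma$. As $\tau\to1$, they converge uniformly to a loop in $\Gamma$.

So $\omega$ is freely homotopic in $\R^3\setminus\Gamma$ to a loop in a punctured tubular neighbourhood of $\Gamma$, and hence to a power of the meridian. The exponent is zero because $\omega$ is null-homologous. Thus $\omega$ is null-homotopic, which is a contradiction.
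\end{proof}

The set $M$ above is DC homeomorphic to a cube. So Corollary~\ref{borel}~(i) also fails for every $d\ge4$.

\section{Open questions}
The obstruction in Example~\ref{knot} is the topology of the complement. This suggests two ways of extending Theorem~\ref{three}.

\begin{question}
Let $d\ge4$, and let $f$ be a nonnegative DC function which is comparable with $d_M$ near its compact zero set $M$. Suppose that there is a DC mapping $H$ with properties (i)--(iii) of Theorem~\ref{deform}. Must $M$ be WDC?
\end{question}

\begin{question}
Let $M\subset\R^d$ be a DC neighbourhood retract. Is $M\times\{0\}$ a WDC subset of $\R^{d+n}$ for large $n$?
\end{question}

\end{document}
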